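\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Inte}{Int}
\DeclareMathOperator{\Osc}{Osc}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title[Multifractal formalism for complex cascades]{A short proof of the multifractal formalism for complex random cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barral and Jin determined the singularity spectra and the $L^q$-spectra of the continuous functions generated by complex random cascades. We give a short proof of their theorem. It rests on the remark that an event whose probability is bounded below occurs about $\sqrt n$ generations under every node of generation $n$. Together with the weak law of large numbers, this reduces the lower bound to one deterministic Cantor construction, which serves all the exponents, endpoints included. The argument also gives their left-sided spectra, with one moment assumption removed.
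\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Mandelbrot's cascades \cite{M,KP} produce random measures from non-negative weights. With complex weights they produce random continuous functions \cite{BJM}, and Barral and Jin \cite{BJ} proved that these functions obey the multifractal formalism: almost surely, at all the exponents simultaneously, and for oscillations of every order. The purpose of this paper is to prove that result in an elementary way. Apart from textbook facts, we use only the convergence theorem which defines the functions. We begin with the notions of multifractal analysis involved.

\medskip

Let $f$ be a continuous complex function on a compact interval, and $\Delta_sf(x)=f(x+s)-f(x)$. For $m\ge1$ and an interval $B$, let $\Osc^{(m)}_f(B)$ be the supremum of $|\Delta^m_sf(x)|$ over the segments $[x,x+ms]$ contained in $B$ and in the domain of $f$. It vanishes exactly when $f$ is a polynomial of degree less than $m$ on $B$, and $\Osc_f^{(m)}\le 2^{m-1}\Osc^{(1)}_f$. Write $B(x,r)=[x-r,x+r]$. The support $\supp(f^{(m)})$ of the $m$-th distributional derivative consists of the points $x$ such that $\Osc^{(m)}_f(B(x,r))>0$ for all $r>0$. At such a point, put
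$$
h^{(m)}_f(x)=\liminf_{r\to0}\frac{\log \Osc^{(m)}_f(B(x,r))}{\log r}.
$$
For $x\in\bigcap_m\supp(f^{(m)})$, the pointwise H\"older exponent $h^{(\infty)}_f(x)$ is the supremum of the $\alpha\ge 0$ such that $f(y)-P(y)=O(|y-x|^\alpha)$ near $x$ for some polynomial $P$. We have
\begin{equation}\label{holder}
h^{(1)}_f(x)\le h^{(\infty)}_f(x)\quad\text{and}\quad \min\big(h^{(\infty)}_f(x),m\big)\le h^{(m)}_f(x):
\end{equation}
take $P=f(x)$ for the first inequality, and use $\Osc^{(m)}_P(B(x,r))=O(r^m)$ for the second.

For $1\le m\le\infty$ let $E^{(m)}_f(h)=\{x:h^{(m)}_f(x)=h\}$. The singularity spectrum of order $m$ is $h\mapsto\dim_HE^{(m)}_f(h)$, where $\dim_H$ is the Hausdorff dimension and $\dim_H\emptyset=-\infty$. For $m<\infty$, the $L^q$-spectrum is
$$
\tau^{(m)}_f(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\Osc^{(m)}_f(B_i)^q}{\log r}\qquad(q\in\R),
$$
where $(B_i)$ runs over the families of disjoint balls of radius $r$ centered in $\supp(f^{(m)})$. We write $g^*(h)=\inf_{q\in\R}(qh-g(q))$ and $(\tau_f^{(\infty)})^*(h)=\inf_{m>h}(\tau^{(m)}_f)^*(h)$. The multifractal formalism is the equality $\dim_HE^{(m)}_f(h)=(\tau^{(m)}_f)^*(h)$.

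\medskip

We turn to the model. Let $b\ge2$, $\A=\{0,\dots,b-1\}$, and let $\A^*=\bigcup_{n\ge0}\A^n$ be the set of finite words. Let $(W,L)$ be a random element of $\mathbb C^b\times(0,1)^b$ with integrable components and $\E\sum_iW_i=\E\sum_iL_i=1$, and let $(W(w),L(w))_{w\in\A^*}$ be independent copies of it. For $U\in\{W,L\}$ and $w=w_1\cdots w_n$, put
$$
Q_U(w)=\prod_{k=1}^nU_{w_k}(w_1\cdots w_{k-1}),\qquad \varphi_U(q)=-\log_b\E\sum_i\one_{\{U_i\ne0\}}|U_i|^q .
$$
Let $F_{U,n}$ be the continuous function on $[0,1]$ which vanishes at $0$ and is affine, with increment $Q_U(w)$, on the $b$-adic interval coded by each $w\in\A^n$. We assume one of the following two conditions.
\begin{itemize}
\item[(C1)] $\varphi_W(p)>0$ for some $p\in(1,2]$; or $\sum_iW_i=1$ almost surely and $\varphi_W(p)>0$ for some $p>1$.
\item[(C2)] (Critical case.) $\sum_iW_i=1$ almost surely, $\sum_i\PP(|W_i|=1)=1$, and $\PP(\#\{i:|W_i|=1\}=1)<1$. Moreover there is $\gamma\in(0,1)$ such that, almost surely, each $i$ satisfies $|W_i|\le\gamma$ or $(\sum_{k<i}W_k,\sum_{k\le i}W_k)\in\{(0,1),(1,0)\}$.
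\end{itemize}

\begin{theoremA}[{\cite[Theorems 2.1 and 2.2]{BJM}}]
Almost surely, $F_{W,n}$ converges uniformly to a function $F_W$. Under {\rm(C1)}, $\|F_{W,n}-F_W\|_\infty\to0$ in $L^p$ for every $p>1$ such that $\varphi_W(p)>0$.
\end{theoremA}

(When $p>2$ and $\sum_iW_i$ is not constant, \cite{BJM} also asks that $\varphi_W(2)>0$. This follows from (C1), since $\varphi_W$ is concave.)

As $L_i<1$, we have $\varphi_L(p)>0$ for all $p>1$. So Theorem A applies to $L$, and $Y=F_L(1)$ has mean $1$ and finite moments of all positive orders. Since $Y$ is a combination, with coefficients $L_i>0$, of $b$ independent copies of itself, $\PP(Y=0)=\PP(Y=0)^b$. Hence $Y>0$ and $F_L$ is strictly increasing, almost surely. The object of study is
$$
F=F_W\circ F_L^{-1}:[0,Y]\to\mathbb C .
$$
As in \cite{BJ}, we assume throughout that $\PP(W\ne L)>0$, that $\varphi_L$ is finite on $\R$, and that almost surely at least two components of $W$ are non-zero.

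Define $\tau(q)$ by
$$
\Phi(q,\tau(q))=1,\qquad\text{where}\quad\Phi(q,t)=\E\sum_i\one_{\{W_i\ne0\}}|W_i|^qL_i^{-t}.
$$
Put $d(q)=q\tau'(q)-\tau(q)$. The set $J=\{q:d(q)\ge0\}$ is an interval, with endpoints $\underline q<\overline q$, possibly infinite. Let $T$ be the function equal to $\tau$ on $J$, to $\tau'(\overline q)q$ for $q>\overline q$, and to $\tau'(\underline q)q$ for $q<\underline q$. The following is Theorem 1.1 of \cite{BJ}.

\begin{theorem}\label{bell} {\bf (Bell shaped spectra)}
Assume that $\varphi_W$ is finite on $\R$. Then $\tau$ is concave and analytic, and the following holds almost surely.
\begin{enumerate}
\item The sets $\supp(F^{(m)})$, $m\ge1$, coincide, and their Hausdorff dimension is $-\tau(0)$.
\item For all $h\ge0$ and $1\le m\le\infty$,
$$
\dim_HE^{(m)}_F(h)=(\tau^{(m)}_F)^*(h)=T^*(h).
$$
The set $E^{(m)}_F(h)$ is non-empty and dense in $\supp(F')$ if $T^*(h)\ge0$, and empty otherwise. In the critical case $T^*(0)=0$, so that the spectra start at the exponent $0$, whose level set is dense in $\supp(F')$ and has dimension $0$.
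\item $\tau^{(m)}_F=T$ on $\R$ for all finite $m$. If there is $H\in(0,1)$ such that almost surely $|W_i|\in\{0,L_i^H\}$ for all $i$, then $\tau(q)=qH+\tau(0)$ and all the exponents of $F$ equal $H$ at every point of $\supp(F')$. Otherwise $\tau$ is strictly concave.
\end{enumerate}
\end{theorem}

The second statement is Theorem 1.2 of \cite{BJ}, without the assumption made there that $\max_i|W_i|$ has a finite moment of negative order. Here $\tau$ is defined on $\R_+$ only, and we set $d(0)=-\tau(0)$, so that $\underline q=0$ and $T=-\infty$ on $(-\infty,0)$.

\begin{theorem}\label{left} {\bf (Left-sided spectra)}
Assume that $\varphi_W$ is finite on $\R_+$ and that $\tau'(0^+)=\infty$, which is the case if $\E\sum_i\one_{\{W_i\neq0\}}L_i\log|W_i|=-\infty$. Then $\tau$ is concave on $\R_+$ and analytic on $(0,\infty)$, and {\rm(1)--(3)} hold almost surely. Moreover the spectra are increasing, and the points where all the exponents $h_F^{(m)}$ are infinite form a set of dimension $-\tau(0)$. In the critical case, $E^{(m)}_F(h)\neq\emptyset$ for every $h\in[0,\infty]$.
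\end{theorem}

\begin{remark}
The usual way to bound the spectrum of a cascade from below is to put a Mandelbrot measure on each level set (see \cite{HW,Mol} for a fixed exponent). To reach all the exponents at once, \cite{B} and \cite{BJ} build uncountably many of these measures simultaneously, by extending the martingales to complex parameters, and control their typical points uniformly in the parameter. The proof in \cite{BJ} also needs estimates on neighboring intervals, moments of negative order for the oscillations, and two further constructions for the endpoints: a derivative martingale and an inhomogeneous cascade. Attia and Barral \cite{AB} later treated interior and boundary exponents together, for branching random walks without any moment assumption, through the simultaneous construction of a larger family of inhomogeneous Mandelbrot measures on the boundary of the tree.

None of these tools is used below. For a fixed rational $q$, a tree of finite depth contains the expected number of words of exponent $\tau'(q)$, with probability bounded below. A node of generation $n$ has at least $2^{\sqrt n}$ independent chances to find such a tree $\lceil\sqrt n\rceil$ generations further down. So all the $b^n$ nodes succeed, and the detour costs only a factor $e^{o(n)}$. The exponent $h$ is chosen afterwards, when no randomness is left. The same detour replaces the moments of negative order, and neighbors are avoided by discarding two words at each step.
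\end{remark}

\begin{remark}
Several ingredients are known. Amplifying a positive probability by trying many descendants is a classical device for branching random walks (see for instance \cite{McD}). Lemma~\ref{count} is a weak form of the counting theorem of Biggins \cite{Big}, which we prove with a moment inequality in the manner of \cite{KP}. Moran constructions with a varying parameter are standard for deterministic systems \cite{FLW}, and the scheme of Section~\ref{lower} is close to that of Feng \cite{Feng}, who derives the formalism from a local box-counting principle. For cascades, counting estimates valid under all the nodes of generation $n$ were studied by Barral and Seuret \cite{BS}, by means of Mandelbrot measures; their uniform control starts at depth $n(\log n)^\eta$, whereas we need depth $\varepsilon n$. Our upper bound is the usual one \cite{BMP} and stays close to \cite{BJ}, including Molchan's argument \cite{Mol} for $q\notin J$.
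\end{remark}

\noindent{\bf Definitions.}
The length of a word $w$ is $|w|$, and the words $wv$ are its descendants. We call $w$ \emph{live} if $Q_W(w)\ne0$. A superscript $[w]$ indicates that an object is built from the weights $(W(wv),L(wv))_{v\in\A^*}$; thus $Q_U(wv)=Q_U(w)Q_U^{[w]}(v)$. Likewise, an event defined in terms of the weights \emph{occurs at $w$} if these shifted weights satisfy it. The shifted families attached to the words of $\A^n$ are independent copies of the original one, independent of the weights indexed by shorter words.

Let $I_w=[x_w,x_w+|I_w|]$ be the image under $F_L$ of the closed $b$-adic interval coded by $w$. Put $Z_m=\Osc^{(m)}_F([0,Y])$, $Z_m(w)=Z_m^{[w]}$ and $Y(w)=Y^{[w]}$. The construction gives
\begin{equation}\label{ss}
F(x_w+Q_L(w)x)=F(x_w)+Q_W(w)F^{[w]}(x)\qquad(0\le x\le Y(w)),
\end{equation}
\begin{equation}\label{ss2}
|I_w|=Q_L(w)Y(w),\qquad \Osc^{(m)}_F(I_w)=|Q_W(w)|Z_m(w).
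\end{equation}
Finally, $K=\bigcap_{n}\bigcup_{w\in\A^n\text{ live}}I_w$.

\section{Proofs of Theorem~\ref{bell} and Theorem~\ref{left}}\label{main}

We derive the theorems from four propositions, which are proved in Section~\ref{inter}. Until Section~\ref{leftproof}, $\varphi_W$ is finite on $\R$.

\subsection{The function $\tau$}\label{tau}
By the Cauchy--Schwarz inequality $\Phi$ is finite, hence analytic. Since $L_i<1$, we have $\partial_t\Phi>0$ and $\Phi(q,\cdot)$ maps $\R$ onto $(0,\infty)$. So $\tau$ is well defined and analytic, and it has the sign of $\varphi_W$. In particular $\tau(0)<0$. For a given $q$, put
$$
V_i=\one_{\{W_i\ne0\}}|W_i|^qL_i^{-\tau(q)},\qquad a=-\E\sum_iV_i\log L_i>0 .
$$
Differentiating $\E\sum_iV_i=1$ twice, we get
\begin{equation}\label{der}
a\tau'(q)=-\E\sum_iV_i\log|W_i|,\qquad a\tau''(q)=-\E\sum_iV_i\big(\log|W_i|-\tau'(q)\log L_i\big)^2 .
\end{equation}
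Thus either $\tau''<0$ everywhere, or there is $H\in\R$ such that almost surely $|W_i|\in\{0,L_i^H\}$ for all $i$. In the second case $\Phi(q,t)=\Phi(0,t-qH)$, so $\tau(q)=qH+\tau(0)$. Also $0<H<1$. Indeed, $H\le0$ would give $\varphi_W\le-\log_b2$ on $\R_+$, against (C1) and (C2), while $H\ge1$ would give $1=\E\sum_i\operatorname{Re}W_i\le\E\sum_i|W_i|\le\E\sum_iL_i=1$, hence $W=L$.

As $d(0)>0$ and $d'(q)=q\tau''(q)$, the set $J$ is an interval, $0\in\Inte(J)$, and $d$ is positive on $\Inte(J)$ and zero at the finite endpoints. So $T$ is concave and $C^1$, and $T'$ takes its values in the closure $\mathcal I$ of $\tau'(\Inte(J))$. Consequently $T^*=-\infty$ outside $\mathcal I$, and $T^*(\tau'(q))=d(q)$ for $q\in J$. Being concave and upper semi-continuous, $T^*$ is non-negative and continuous on the interval $\mathcal I$. Hence for each $h\in\mathcal I$ there are rational numbers $q_j\in\Inte(J)$ such that
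\begin{equation}\label{approx}
\tau'(q_j)\to h\quad\text{and}\quad d(q_j)\to T^*(h).
\end{equation}

In the critical case, $\Phi(q,t)$ decreases, as $q\to\infty$, to $\E\sum_i\one_{\{|W_i|=1\}}L_i^{-t}$, which equals $1$ for $t=0$ and is smaller for $t<0$. So $\tau$ increases to $0$, and $\tau'$ decreases to $0$. It follows that $\R_+\subset J$, $\min\mathcal I=0$ and $T^*(0)=0$.

\subsection{Upper bound for the singularity spectra}\label{upper}

\begin{proposition}\label{unif}
There is $c>0$ such that, almost surely, the following estimates hold as $n\to\infty$, uniformly in $w\in\A^n$.
\begin{enumerate}
\item $|I_w|\le e^{-cn}$ and $|I_w|=Q_L(w)e^{o(n)}$.
\item For every sequence $j_n=o(n)$, $|I_{wv}|=|I_w|^{1+o(1)}$ uniformly in $|v|\le j_n$.
\item For every $m\ge1$, $\Osc^{(m)}_F(I_w)\ge|Q_W(w)|e^{-o(n)}$.
\end{enumerate}
\end{proposition}

By \eqref{ss}, $F$ is locally constant outside $K$. Every neighborhood of a point of $K$ contains intervals $I_w$ with $w$ live and arbitrarily long, and these have positive oscillation by (3). Therefore $\supp(F^{(m)})=K$ for all $m$.

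\begin{proposition}\label{Lq}
Almost surely, $\tau^{(m)}_F\ge T$ on $\R$ for all $m\ge1$.
\end{proposition}

\noindent{\it Proof of the upper bound.}
By the covering estimate of Proposition~\ref{cover}, for $m<\infty$ and $h\ge0$ we have
\begin{equation}\label{ub}
\begin{aligned}
\dim_H\{x\in K:h^{(m)}_F(x)\le h\}&\le qh-\tau_F^{(m)}(q)\le qh-T(q)&&(q>0),\\
\dim_H\{x\in K:h^{(m)}_F(x)\ge h\}&\le qh-\tau_F^{(m)}(q)\le qh-T(q)&&(q\le0).
\end{aligned}
\end{equation}
So $\dim_HE^{(m)}_F(h)\le T^*(h)$. The same holds for $m=\infty$, since \eqref{holder} gives $h^{(1)}_F\le h\le h^{(k)}_F$ on $E^{(\infty)}_F(h)$ for every integer $k>h$. Taking $q=h=0$, we also get $\dim_HK\le-\tau(0)$.

\subsection{Lower bound for the singularity spectra}\label{lower}

The next proposition provides one step of the Cantor construction. It involves only countably many parameters.

\begin{proposition}\label{step}
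Almost surely, for all rational $q\in\Inte(J)$ and all rational $\varepsilon>0$, there is an integer $N(q,\varepsilon)$ with the following property. Every live word $w$ of length $n\ge N(q,\varepsilon)$ has a non-empty set $G(w)$ of live descendants of length $n+\lceil\sqrt n\rceil+\lfloor\varepsilon n\rfloor$, containing neither $w0\cdots0$ nor $w(b-1)\cdots(b-1)$, such that each $u\in G(w)$ satisfies
\begin{equation}\label{good}
\left|\frac{\log|Q_W(w)/Q_W(u)|}{\log(|I_w|/|I_u|)}-\tau'(q)\right|\le\varepsilon,\quad
\frac{\log\#G(w)}{\log(|I_w|/|I_u|)}\ge d(q)-\varepsilon,\quad Z_1(u)\le|u| .
\end{equation}
\end{proposition}

\noindent{\it Proof of the lower bound.}
Fix a realization for which Propositions~\ref{unif} and~\ref{step} hold. Let $h\in\mathcal I$, and let $O$ be an open set meeting $K$. We shall find a non-empty set $\mathcal C\subset O$, of dimension at least $T^*(h)$, which is contained in all the sets $E^{(m)}_F(h)$.

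\smallskip\noindent$\bullet$ {\it The construction.}
Take $(q_j)_{j\ge1}$ as in \eqref{approx}, and integers $N_1<N_2<\cdots$ with $N_j\ge N(q_j,1/j)$. For a live word $w$ with $N_j\le|w|<N_{j+1}$, use the set $G(w)$ associated with $(q_j,1/j)$. Fix a live word $u_0$ with $|u_0|>N_1$ and $I_{u_0}\subset O$. Call \emph{branch} a sequence $(u_k)_{k\ge0}$ such that $u_{k+1}\in G(u_k)$ for all $k$. The lengths $n_k=|u_k|$ are the same for all branches, and $n_{k+1}-n_k=o(n_k)$. Along a branch, the intervals $I_{u_k}$ shrink to a point of $K$. Let $\mathcal C$ be the compact set of these points, and let $\mu$ be the law of the point obtained when each $u_{k+1}$ is drawn uniformly in $G(u_k)$.

\smallskip\noindent$\bullet$ {\it Estimates along a branch.}
Fix any branch, with limit point $x$. Put $\lambda_k=-\log|I_{u_k}|$ and $p_k=\prod_{i<k}(\#G(u_i))^{-1}$. By Proposition~\ref{unif}, $n_k=O(\lambda_k)$ and $\lambda_{k+1}\sim\lambda_k$. By \eqref{approx}, \eqref{good} and the Stolz--Ces\`aro theorem,
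$$
\lim_{k\to\infty}\frac{-\log|Q_W(u_k)|}{\lambda_k}=h,\qquad\liminf_{k\to\infty}\frac{-\log p_k}{\lambda_k}\ge T^*(h).
$$
Proposition~\ref{unif}(3) and the last inequality in \eqref{good} give $e^{-o(n_k)}\le Z_m(u_k)\le2^{m-1}n_k$. So by \eqref{ss2}, $-\lambda_k^{-1}\log\Osc^{(m)}_F(I_{u_k})\to h$ for every $m$.

\smallskip\noindent$\bullet$ {\it From intervals to balls.}
Let $2r_k$ be the smaller of the lengths of the first and the last interval of generation $n_{k+1}$ in $I_{u_k}$. Neither of these is $I_{u_{k+1}}$, so $B(x,r_k)\subset\Inte(I_{u_k})$. By Proposition~\ref{unif}(2), $-\log r_k\sim\lambda_k$. For small $r$, let $k$ be the largest index with $r_k\ge r$, and $k'$ the smallest index with $|I_{u_{k'}}|\le r$. Then
$$
I_{u_{k'}}\subset B(x,r)\subset\Inte(I_{u_k}),
$$
and $\lambda_k\sim\lambda_{k'}\sim-\log r$ as $r\to0$, because $r_{k+1}<r<|I_{u_{k'-1}}|$. A branch whose limit lies in $\Inte(I_{u_k})$ passes through $u_k$, so $\mu(B(x,r))\le p_k$. We conclude that, for every $x\in\mathcal C$ and every finite $m$,
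$$
\lim_{r\to0}\frac{\log\Osc^{(m)}_F(B(x,r))}{\log r}=h,\qquad\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge T^*(h).
$$
The first relation shows that $h\ge0$ and, with \eqref{holder}, that $\mathcal C\subset E^{(m)}_F(h)$ for $1\le m\le\infty$. The second gives $\dim_H\mathcal C\ge T^*(h)$ by the mass distribution principle: a Borel set carrying a probability measure whose lower local dimension is at least $s$ at each of its points has dimension at least $s$ \cite[Proposition 2.3]{Fal}. \qed

\smallskip
Together with Section~\ref{upper}, this proves that $\dim_HE^{(m)}_F(h)=T^*(h)$ for all $h\ge0$, and that the non-empty ones among these level sets are dense in $K$. The choice $h=\tau'(0)$ gives $\dim_HK=-\tau(0)$.

\subsection{The $L^q$-spectra}\label{Lqsec}
For $h\in\mathcal I$, $q\in\R$ and $m<\infty$, the lower bound and \eqref{ub} give
\begin{equation}\label{conj}
\tau^{(m)}_F(q)\le qh-T^*(h).
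\end{equation}
For $h=T'(q)$ the right-hand side is $T(q)$. So $\tau^{(m)}_F=T$ by Proposition~\ref{Lq}, and $(\tau_F^{(m)})^*=T^*$ for $1\le m\le\infty$.

Finally, if $\tau(q)=qH+\tau(0)$, then $T=\tau$. Letting $q\to\pm\infty$ in \eqref{ub} shows that $h^{(m)}_F=H$ on all of $K$ for finite $m$, hence also for $m=\infty$ by \eqref{holder}. Theorem~\ref{bell} is proved.

\subsection{Proof of Theorem~\ref{left}}\label{leftproof}
The computations of Section~\ref{tau} are valid for $q>0$, and $\tau$ is continuous at $0$ by dominated convergence. Since $\Phi(0,-1)\le1$, we have $L_i^{-\tau(0)}\ge L_i$. So \eqref{der} and Fatou's lemma show that $\E\sum_i\one_{\{W_i\neq0\}}L_i\log|W_i|=-\infty$ implies $\tau'(0^+)=\infty$, as stated.

Now $\tau$ is not affine, so $\tau'$ and $d$ are decreasing on $(0,\infty)$. Thus $\mathcal I$ is a half-line on which $T^*$ increases. For small $q>0$ we have $0\le q\tau'(q)\le\tau(q)-\tau(0)$, so $d(0^+)=-\tau(0)$. Hence \eqref{approx} also holds for $h=\infty$, with $q_j\to0^+$ and $T^*(\infty):=-\tau(0)$.

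Very small weights may now occur, and we keep away from them by using fewer words.

\begin{proposition}\label{fertile}
Under the assumptions of Theorem~\ref{left}, there is almost surely a set of live words, called \emph{fertile}, such that:
\begin{enumerate}
\item every live word has arbitrarily long fertile descendants;
\item Propositions~\ref{unif} and~\ref{Lq} hold, with Proposition~\ref{unif}{\rm(3)} restricted to fertile words;
\item Proposition~\ref{step} holds with ``fertile'' in place of ``live''.
\end{enumerate}
\end{proposition}

Sections~\ref{upper} and~\ref{lower} then apply with fertile words in place of live ones. The construction works unchanged for $h=\infty$, and gives a set of dimension $-\tau(0)$ on which all the exponents are infinite. Section~\ref{Lqsec} gives $\tau^{(m)}_F(q)=T(q)$ for $q>0$. For $q\le0$, let $h\to\infty$ in \eqref{conj}. In the critical case $\mathcal I=[0,\infty)$, so every $h\in[0,\infty]$ is attained. \qed

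\section{Proofs of the intermediate results}\label{inter}

\subsection{Two lemmas on short paths}
The first lemma says that a path of length $o(n)$ issued from generation $n$ has a negligible effect. The second says that such a path is enough to reach any event whose probability is bounded below.

\begin{lemma}\label{cost}
Let $U\in\{W,L\}$ be such that $\varphi_U$ is finite on $\R$. Almost surely, for every sequence $j_n=o(n)$, we have $\log|Q^{[w]}_U(v)|=o(n)$ uniformly in $w\in\A^n$ and in the words $v$ such that $|v|\le j_n$ and $Q_U^{[w]}(v)\ne0$.
\end{lemma}

\begin{proof}
For an integer $p\ge1$, the number $M_p=\E\sum_i\one_{\{U_i\ne0\}}e^{p|\log|U_i||}$ is finite. The series
$$
\sum_{w,v:\ Q_U^{[w]}(v)\ne0}(2b)^{-|w|}(2M_p)^{-|v|}\exp\big(p\big|\log|Q^{[w]}_U(v)|\big|\big)
$$
has expectation at most $4$. So almost surely there is, for each $p$, a finite $C_p$ such that all these pairs $(w,v)$ satisfy
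$$
p\big|\log|Q^{[w]}_U(v)|\big|\le|w|\log(2b)+|v|\log(2M_p)+C_p .
$$
Divide by $pn$, let $n\to\infty$, and then $p\to\infty$.
\end{proof}

\begin{lemma}\label{search}
Let $(\Gamma_n)$ be events defined in terms of the weights, with $\liminf_n\PP(\Gamma_n)>0$. Almost surely, for $n$ large enough and every $w\in\A^n$, there is a word $v$ of length $\lceil\sqrt n\rceil$ such that $Q^{[w]}_W(v)\ne0$ and $\Gamma_n$ occurs at $wv$.
\end{lemma}

\begin{proof}
Take $\beta\in(0,1)$ with $\PP(\Gamma_n)\ge\beta$ for large $n$. Let $j=\lceil\sqrt n\rceil$, and condition on the weights indexed by the words shorter than $n+j$. For each $w\in\A^n$, at least $2^j$ words $v\in\A^j$ satisfy $Q_W^{[w]}(v)\ne0$, and $\Gamma_n$ occurs at the corresponding words $wv$ independently. So the probability that some $w\in\A^n$ fails is at most $b^n(1-\beta)^{2^{\sqrt n}}$, which is summable.
\end{proof}

\subsection{Proofs of the results of Section~\ref{upper}}

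\begin{lemma}\label{nonpol}
For every $m\ge1$, $\PP(Z_m>0)>0$.
\end{lemma}

\begin{proof}
Otherwise $F$ is almost surely a polynomial of degree less than $m$. Let $k$ be the largest degree taken with positive probability. Since $F(0)=0$ and $\E F(Y)=1$, we have $k\ge1$. Let $\kappa$ and $\kappa_i$ be the coefficients of $x^k$ in $F$ and $F^{[i]}$, and identify $(W,L)$ with the weights of the empty word. By \eqref{ss},
$$
\kappa L_i^k=W_i\kappa_i\qquad(i\in\A).
$$
Hence $0<\PP(\kappa\ne0)\le\PP(\kappa\ne0)^b$, so that $\kappa$ and all the $W_i$ are almost surely non-zero. Then $\kappa_0=\kappa_1W_1L_0^k/(W_0L_1^k)$, and the right-hand side is independent of $\kappa_0$. So $\kappa_0$ is a constant, and $\kappa$ and the $\kappa_i$, which have the same law, all equal it. Thus $W_i=L_i^k$. Now $\E\sum_iW_i=\E\sum_iL_i$ forces $k=1$ and $W=L$, which is excluded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unif}]
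We have $\E\sum_{w\in\A^n}|I_w|^2=\E(Y^2)b^{-n\varphi_L(2)}$ with $\varphi_L(2)>0$. By the Borel--Cantelli lemma, $\max_{w\in\A^n}|I_w|\le b^{-n\varphi_L(2)/4}$ for large $n$. Since $Y$ has moments of all positive orders, $\sum_nb^n\PP(Y>e^{\varepsilon n})<\infty$ for every $\varepsilon>0$, whence $|I_w|\le Q_L(w)e^{o(n)}$.

Given $m$, Lemma~\ref{nonpol} provides $\delta>0$ such that $\{Y\ge\delta,\ Z_m\ge\delta\}$ has positive probability. Apply Lemma~\ref{search} to this event. With the word $v$ so obtained, $I_w\supset I_{wv}$ and \eqref{ss2} give
\begin{equation}\label{detour}
|I_w|\ge\delta\,Q_L(w)Q^{[w]}_L(v),\qquad\Osc^{(m)}_F(I_w)\ge\delta\,|Q_W(w)|\,|Q^{[w]}_W(v)| .
\end{equation}
By Lemma~\ref{cost}, this proves (1) and (3). For (2), part (1) and Lemma~\ref{cost} give $\log(|I_{wv}|/|I_w|)=\log Q^{[w]}_L(v)+o(n)=o(n)$, and $cn\le-\log|I_w|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Lq}]
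Let $q\in J$ and $t<\tau(q)$ be rational. For a live word $w$, put $X(w)=|Q_W(w)|Z_1(w)$ if $q\ge0$, and $X(w)=|Q_W(w)|$ if $q<0$. By Proposition~\ref{moments},
$$
\E\sum_{w\text{ live}}X(w)^qQ_L(w)^{-t}=\E\big(Z_1^{\max(q,0)}\big)\sum_{n\ge0}\Phi(q,t)^n<\infty .
$$
Fix a realization for which all these series converge and Proposition~\ref{unif} holds.

For small $r$, let $\mathcal P_r$ be the set of words $w$ such that $|I_w|\le r<|I_{w'}|$, where $w'$ is $w$ without its last letter. It is finite, its intervals tile $[0,Y]$, and the length of its shortest word tends to infinity as $r\to0$. By Proposition~\ref{unif}(1) and (2), uniformly in $w\in\mathcal P_r$, we have $|I_w|=r^{1+o(1)}$, $|w|=O(|\log r|)$ and $Q_L(w)=r^{1+o(1)}$. Therefore
$$
\sum_{w\in\mathcal P_r\text{ live}}X(w)^q\le r^{t+o(1)} .
$$

Consider a family of disjoint balls of radius $r$ centered in $K$, and let $B$ be one of them. Its center lies in $I_w$ for some live $w\in\mathcal P_r$, and then $I_w\subset B$. If $q<0$, assign this word to $B$; Proposition~\ref{unif}(3) gives $\Osc^{(m)}_F(B)\ge r^{o(1)}X(w)$. If $q\ge0$, assign to $B$ a word which maximizes $X(w)=\Osc_F^{(1)}(I_w)$ among the live $w\in\mathcal P_r$ such that $I_w$ meets $B$. Only $r^{o(1)}$ tiles meet $B$, so $\Osc^{(m)}_F(B)\le2^{m-1}\Osc^{(1)}_F(B)\le r^{o(1)}X(w)$. A tile meets at most two of the balls. So in both cases $\sum_B\Osc^{(m)}_F(B)^q\le r^{t+o(1)}$, uniformly in the family. Letting $t\to\tau(q)$, we get $\tau^{(m)}_F(q)\ge\tau(q)$ for all rational $q\in J$.

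Now let $q\ne0$ be any real number with $T(q)>-\infty$, and let $q^*$ be the point of $J$ nearest to $q$. Take rational numbers $q'\in J$ tending to $q^*$, with $q/q'\ge1$. The inequality $\sum_iy_i^{q}\le(\sum_iy_i^{q'})^{q/q'}$ gives
$$
\tau^{(m)}_F(q)\ge\frac q{q'}\,\tau_F^{(m)}(q')\ge\frac q{q'}\,\tau(q')\longrightarrow\frac q{q^*}\,\tau(q^*)=T(q).
$$
This completes the proof.
\end{proof}

\subsection{Proof of the result of Section~\ref{lower}}
Fix $q\in\Inte(J)$, and let $V$ and $a$ be as in Section~\ref{tau}. Call a word $v\in\A^\ell$ \emph{typical} if it is live and
$$
|\log Q_L(v)+a\ell|\le\ell^{2/3},\qquad\big|\log|Q_W(v)|+a\tau'(q)\ell\big|\le\ell^{2/3},\qquad Z_1(v)\le\ell .
$$

\begin{lemma}\label{count}
Let $R_\ell$ be the event that $\A^\ell$ contains at least $\exp(a\,d(q)\ell-\ell^{3/4})$ typical words. Then $\liminf_\ell\PP(R_\ell)>0$.
\end{lemma}

\begin{proof}
Let $S_\ell$ be the sum of $Q_V(v)=|Q_W(v)|^qQ_L(v)^{-\tau(q)}$ over the live words of $\A^\ell$, and $S'_\ell$ the same sum over the typical ones. Then $\E S_\ell=1$. The formula $\int f\,d\nu=\E\sum_iV_if(\log L_i,\log|W_i|)$ defines a probability measure on $\R^2$ with finite variance. By \eqref{der} its mean is $(-a,-a\tau'(q))$, and by independence
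$$
\E\sum_{v\in\A^\ell\text{ live}}Q_V(v)f\big(\log Q_L(v),\log|Q_W(v)|\big)=\int f\,d\nu^{*\ell}.
$$
Also $Z_1(v)$ is a copy of $Z_1$ independent of $(Q_L(v),Q_W(v))$. So Chebyshev's inequality gives $\E S'_\ell\to1$.

Since $\E\sum_iV_i\log V_i=-a\,d(q)<0$, there is $p\in(1,2]$ with $\E\sum_iV_i^p<1$. Write $S_{\ell+1}=\sum_iV_iS^{[i]}_\ell$. As $y\mapsto y^{p-1}$ is subadditive,
$$
S_{\ell+1}^p\le\sum_i\big(V_iS_\ell^{[i]}\big)^p+\sum_iV_iS^{[i]}_\ell\Big(\sum_{k\ne i}V_kS^{[k]}_\ell\Big)^{p-1}.
$$
Conditioning on $V$ and using Jensen's inequality, we obtain
$$
\E S_{\ell+1}^p\le\Big(\E\sum_iV_i^p\Big)\E S_\ell^p+\E\Big(\sum_iV_i\Big)^p ,
$$
so $\|S_\ell\|_p$ is bounded. By H\"older's inequality, $\E S'_\ell\le1/\ell+\|S_\ell\|_p\,\PP(S'_\ell\ge1/\ell)^{1-1/p}$. Hence $\liminf_\ell\PP(S'_\ell\ge1/\ell)>0$. Each term of $S'_\ell$ equals $\exp(-a\,d(q)\ell+O(\ell^{2/3}))$, so $\{S'_\ell\ge1/\ell\}\subset R_\ell$ for large $\ell$.
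\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
It suffices to treat one pair $(q,\varepsilon)$. Put $\ell=\lfloor\varepsilon n\rfloor$ and apply Lemma~\ref{search} with $\Gamma_n=R_\ell$. For $n$ large and $w\in\A^n$ live, we obtain a live word $wv$, with $|v|=\lceil\sqrt n\rceil$, at which $R_\ell$ occurs. Let $G(w)$ consist of the words $wvv'$, where $v'\in\A^\ell$ is typical for the weights shifted by $wv$, except for the two forbidden words. Each $u\in G(w)$ is live and satisfies $Z_1(u)\le\ell\le|u|$. By Lemma~\ref{cost} and Proposition~\ref{unif}(1), uniformly in $w$ and $u$,
$$
\log\frac{|I_w|}{|I_u|}=a\ell+o(n),\qquad\log\frac{|Q_W(w)|}{|Q_W(u)|}=a\tau'(q)\ell+o(n).
$$
Since $d(q)>0$, the loss of two words is harmless, and $\log\#G(w)\ge a\,d(q)\ell-o(n)$. As $\ell\sim\varepsilon n$, \eqref{good} holds for large $n$.
\end{proof}

\subsection{Proof of the result of Section~\ref{leftproof}}

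\begin{proof}[Proof of Proposition~\ref{fertile}]
Choose $\rho\in(0,1)$ such that $\theta=\E\,\#\{i:\rho\le|W_i|\le1/\rho\}>1$. Let $D_j$ be the set of $v\in\A^j$ such that all the $j$ factors of $Q_W(v)$ have modulus in $[\rho,1/\rho]$. Then $(\#D_j)$ is a supercritical Galton--Watson process with bounded offspring, so the martingale $\theta^{-j}\#D_j$ is bounded in $L^2$ and has a positive limit with positive probability. Hence, for some $\eta>0$, the event $\Gamma=\{\#D_j\ge\eta\theta^j\text{ for all }j\}$ has positive probability. Call a word fertile if it is live and $\Gamma$ occurs at it. A live word has arbitrarily long live descendants, so (1) follows from Lemma~\ref{search}.

If $w$ is fertile, the word $v$ in Lemma~\ref{search} can be taken in $D_j^{[w]}$, where $j=\lceil\sqrt n\rceil$. Indeed, under the same conditioning, the probability that some $w\in\A^n$ with $\#D^{[w]}_j\ge\eta\theta^j$ admits no such $v$ is at most $b^n(1-\beta)^{\eta\theta^{\sqrt n}}$, which is summable. For this choice, $\log|Q^{[w]}_W(v)|=O(\sqrt n)$. This bound replaces Lemma~\ref{cost} for $W$ in the two places where it was used, namely after \eqref{detour} and in the proof of Proposition~\ref{step}.

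We thus get Proposition~\ref{unif} as claimed, and with it $\supp(F^{(m)})=K$. Proposition~\ref{Lq} has to be checked only for $q\ge0$, where its proof does not use Proposition~\ref{unif}(3). This proves (2). For (3), add to the definition of a typical word that $\Gamma$ occurs at it. In Lemma~\ref{count}, $\E S'_\ell$ now tends to $\PP(\Gamma)>0$, which is all that the proof requires, and the words of $G(w)$ are then fertile.
\end{proof}

\appendix
\section{Appendix}

For completeness we prove the two standard facts used in the upper bound.

\begin{proposition}\label{cover}
Let $f$ be continuous on a compact interval, with $\supp(f^{(m)})\ne\emptyset$, and let $h\ge0$ and $q\in\R$. Let $E=\{h^{(m)}_f\le h\}$ if $q>0$, and $E=\{h^{(m)}_f\ge h\}$ if $q\le0$. Then $\dim_HE\le qh-\tau^{(m)}_f(q)$. In particular $E$ is empty if this bound is negative.
\end{proposition}

\begin{proof}
Let $t<\tau^{(m)}_f(q)$, $\varepsilon>0$ and $s=qh+\varepsilon-t$. Let $A_n$ be the set of $x\in\supp(f^{(m)})$ such that $\Osc^{(m)}_f(B(x,2^{-n}))^q\ge2^{-n(qh+\varepsilon)}$. By monotonicity of the oscillation, $h^{(m)}_f$ can be computed along the radii $2^{-n}$, so $E\subset\limsup_nA_n$. For large $n$, a family of disjoint balls of radius $2^{-n}$ centered in $A_n$ has at most $2^{ns}$ members, by the choice of $t$. If $s<0$, then $A_n$ is empty for large $n$. Otherwise, doubling the radii in a maximal family gives a cover of $A_n$, so $\dim_H\limsup_nA_n\le s$.
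\end{proof}

\begin{proposition}\label{moments}
Under the assumptions of Theorem~\ref{bell} or~\ref{left}, $\E Z_1^q<\infty$ for all $q\in J\cap\R_+$.
\end{proposition}

\begin{proof}
We have $Z_1\le2\|F_W\|_\infty$. Under (C1), take $p>1$ with $\varphi_W(p)>0$, that is, $\tau(p)>0$. Theorem A settles the case $q\le p$. If $q>p$, then $(\tau(y)/y)'=d(y)/y^2\ge0$ on $[p,q]$. So $\tau(q)>0$, and Theorem A applies with exponent $q$.

Under (C2), we show by induction that $\|F_{W,n}-\frac12\|_\infty\le M=b/(1-\gamma)$ almost surely. This is clear for $n=0$. On $[i/b,(i+1)/b]$,
$$
F_{W,n+1}(t)-\tfrac12=\Big(\sum_{k<i}W_k+\tfrac12W_i-\tfrac12\Big)+W_i\Big(F^{[i]}_{W,n}(bt-i)-\tfrac12\Big).
$$
If $|W_i|=1$, the first bracket vanishes by (C2). Otherwise the modulus of the right-hand side is at most $b+\gamma M=M$.
\end{proof}

\end{document}
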